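\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Abel--Jacobi fibres and framed quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\mai{\mathbf{i}}
\newcommand\Cbar{\overline{C}}
\newcommand\Levi{\mathcal{L}}
\newcommand\Teich{\operatorname{Teich}}
\newcommand\Tri{\triangle}
\newcommand\surf{\mathbf{S}}
\newcommand\surfo{\mathbf{S}_\Tri}
\newcommand\T{\mathbb{T}}
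\newcommand\h{\mathcal{H}}
\newcommand\D{\mathcal{D}}
\newcommand\Quad{\operatorname{Quad}}
\newcommand\FQuad{\operatorname{FQuad}}
\newcommand\Stap{\operatorname{Stab}^\circ}
\newcommand\Autp{\operatorname{Aut}^\circ}
\newcommand\EG{\operatorname{EG}}

\begin{document}

\begin{abstract}
A theorem of King and Qiu states that the principal component of the space of stability conditions on the 3-Calabi-Yau category of an unpunctured marked surface is simply connected. Their proof rests on a finite presentation of the braid twist group. We give a short proof by Morse theory, in which the zeros of a quadratic differential are treated as repelling points in a fibre of the Abel--Jacobi map. It also shows that the higher homotopy groups vanish in a range.

The proof covers every surface except the torus with one boundary component and one marked point. We show that for this surface the statement is false.

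\bigskip\noindent
\emph{Key words:} Abel--Jacobi map, configuration space, Morse theory, quadratic differential, stability condition
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T$ be a triangulation of an unpunctured marked surface $\surf$ and let $\Gamma_T$ be its Ginzburg dg algebra. This paper gives a new proof of the main theorem of King--Qiu \cite[Thm~4.16]{KQ}, that the principal component $\Stap(\Gamma_T)$ of the space of stability conditions is simply connected. The proof is a Lefschetz type argument with one explicit function. It also reveals that exactly one surface has to be removed from the statement.

\subsection{Configurations and the Abel--Jacobi map}

Suppose that $\surf$ has genus $g$, with $b$ boundary components and $m$ marked points. By work of Bridgeland--Smith \cite{BS}, the space $\Stap(\Gamma_T)$ covers a moduli space of quadratic differentials with $b$ poles and $N=4g-4+2b+m$ simple zeros. Up to scale, such a differential is the same thing as its divisor. Inside the space $C$ of all configurations of $N$ points on a varying $b$-pointed curve, these divisors form one fibre $F$ of the Abel--Jacobi map. The real content of the theorem is that $\pi_1F\to\pi_1C$ is injective.

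For $g=0$ we have $F=C$. For $g\geq1$ we pass to a covering of $C$ on which the Abel--Jacobi map lifts to a vector valued function $v$, and we consider
\[
  (\text{a repulsive energy of the configuration})+R\,|v|^2,\qquad R\gg0.
\]
Its critical points are of two kinds. If the configuration is well spread out, then the critical value is bounded independently of $R$, which forces the point to be close to $F$. Otherwise the configuration is crowded around the poles and the zeros of a holomorphic 1-form, and the repulsion gives at least $N-2g+1$ unstable directions. It follows that $\pi_kF\to\pi_kC$ is injective for $1\leq k\leq N-2g-1$ (Theorem~\ref{thm:Lef}).

The use of the Abel--Jacobi map to compare a discriminant complement with a surface braid group goes back to Dolgachev--Libgober \cite{DL}. Shimada \cite{Sh} carried this out for general line bundles of large degree, by means of a generalised Zariski--van Kampen theorem. The closest work to ours is that of Salter \cite{Sa}, who applied Shimada's method to strata of abelian differentials with many simple zeros. The Abel--Jacobi map also appears in Qiu's extension \cite{Q3} of \cite{KQ}, which works with flip graphs. Our way of bounding a Morse index by a Levi form is the classical one of Andreotti--Frankel \cite{AF} and Bott \cite{Bo}, and the shape of the function, a logarithmic barrier plus a quadratic penalty, is familiar from constrained optimisation.

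\subsection{Framed differentials and stability conditions}

In \cite{KQ}, a loop in $\Stap(\Gamma_T)$ is first moved into an exchange graph. It is then decomposed into squares, pentagons and hexagons, using the cluster exchange groupoid and the presentation of the braid twist group computed by Qiu--Zhou \cite{QZ}. Finally each polygon is contracted. We need neither the groupoid, nor the presentation, nor the polygons.

Instead we observe that Theorem~\ref{thm:Lef} and the contractibility of Teichm\"uller space make the components of the space of framed quadratic differentials simply connected as soon as $g=0$ or $N\geq 2g+2$ (Theorem~\ref{thm:FQuad}). To identify such a component with $\Stap(\Gamma_T)$ we quote two earlier results, on which \cite{KQ} also relies: the theorem of Bridgeland--Smith, and Qiu's dictionary between flips and tilts \cite{Q1,Q2}. Neither says anything about the contractibility of loops. No result of \cite{KQ} or \cite{QZ} is used.

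The numerical condition fails only when $g=b=m=1$, and we call this surface the \emph{once-marked torus}. There we exhibit an essential loop (Proposition~\ref{pp:torus}), so this case must be excluded from \cite[Thm~4.16, Cor~4.17]{KQ}. The outcome is that \emph{$\Stap(\Gamma_T)$ is simply connected if and only if $\surf$ is not the once-marked torus} (Theorem~\ref{thm:main}).

For $g\geq 1$ the proof shows that $\Stap(\Gamma_T)$ is in fact $(2g+2b+m-5)$-connected (Corollary~\ref{cor:higher}). Some bound is necessary, because Chen--Huang--Qiu--Yu \cite{CHQY} have shown that these spaces need not be contractible. Our essential loop comes from applying their method one dimension lower.

\section{Abel--Jacobi fibres}\label{sec:AJ}

\subsection{Configurations on the universal curve}\label{sec:conf}

Throughout this section, $\Sigma$ is a closed oriented surface of genus $g\geq1$ and $P=\{p_1,\dots,p_b\}$ is a non-empty set of points on it. We fix positive integers $m_1,\dots,m_b$, with sum $m$, and put $N=4g-4+2b+m$. Note that $N>2g$.

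The Teichm\"uller space $\Teich(\Sigma,P)$ is a complex manifold, which we identify smoothly with $\RR^d$. It carries a holomorphic family of compact Riemann surfaces $X_t$, with disjoint sections $p_1,\dots,p_b$ (see \cite{Be}). The complex manifold
\[
  \Cbar=\{(t;z_1,\dots,z_N)\mid t\in\Teich(\Sigma,P),\ z_i\in X_t\}
\]
is proper over $\Teich(\Sigma,P)$. Let $C\subset\Cbar$ be the complement of the \emph{collision divisors} $\{z_i=z_j\}$, for $i<j$, and $\{z_i=p_a\}$.

Fix a Euclidean norm on $V=H_1(\Sigma;\RR)$. For each $t$, integration identifies $V$ with the dual of the space of holomorphic 1-forms on $X_t$, and hence identifies $J=V/H_1(\Sigma;\ZZ)$ with the Jacobian of $X_t$. So we have a smooth \emph{Abel--Jacobi map}
\[
  A\colon\Cbar\to J,\qquad
  A(t;z)=\Bigl[\,\sum_i z_i-\sum_a(m_a+2)p_a-2K_{X_t}\Bigr].
\]
We are interested in the fibre
\[
  F=C\cap A^{-1}(0),
\]
which is the locus where $\sum z_i-\sum(m_a+2)p_a$ is the divisor of a meromorphic quadratic differential with simple zeros at the $z_i$ and poles at the $p_a$.

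Near any point $y=(t_0;z)$ of $\Cbar$ we will work in an \emph{adapted chart}, defined as follows. For each point $x\in X_{t_0}$ that occurs among the $z_i$, choose a holomorphic fibre coordinate on the family, centred at $x$. If $x=p_a$, choose it to vanish along the section $p_a$. Use this coordinate for all the $z_i$ that equal $x$. We obtain coordinates $(t,w)\in\RR^d\times\CC^N$ in which $y=(t_0,0)$ and the collision divisors through $y$ are
\[
  \lambda(w)=0,\qquad\lambda\in\Lambda,
\]
for a set $\Lambda$ of linear forms of the type $w_i-w_j$ or $w_i$. Let $L\subset\CC^N$ be their common kernel. Thus $y\in C$ if and only if $\Lambda$ is empty, in which case $L=\CC^N$.

For $y'$ in the chart, denote by $D_{y'}\colon\CC^N\to V$ the derivative of $A$ with respect to $w$. For fixed $t$, the map $A$ is holomorphic for the complex structure that $X_t$ induces on $V$. In particular, $\ker D_{y'}$ is a complex subspace of codimension at most $g$.

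\begin{lemma}\label{lem:AJ}
Either $D_y(L)=V$ or $\dim_\CC(L\cap\ker D_y)\leq g-1$. The first alternative holds whenever $y\in C$, so $A$ is a submersion on $C$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be the distinct points of $X_{t_0}\smallsetminus P$ among the $z_i$, and let $n_j\geq1$ be their multiplicities. An element of $L$ is a choice of tangent vector $\xi_j$ at each $x_j$, and $D_y$ sends it to the functional $\omega\mapsto\sum n_j\,\omega(\xi_j)$. So the complex codimension of $D_y(L)$ in $V$ is
\[
  \ell=h^0(K_{X_{t_0}}-x_1-\dots-x_r).
\]
Suppose that $\ell\geq1$. A line bundle with a non-zero section has $h^0\leq\deg+1$, so $\ell\leq2g-1-r$. Hence $L\cap\ker D_y$ has dimension $r-(g-\ell)\leq g-1$. Moreover $r\leq2g-2<N$, so $y\notin C$.
\end{proof}

\subsection{The energy}\label{sec:energy}

For each collision divisor $H$, choose a smooth Hermitian metric on the line bundle $\mathcal{O}(H)$ over $\Cbar$, and let $\delta_H$ be the norm of the tautological section.

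\begin{definition}
The \emph{energy} is the smooth function $E=-\sum_H(\log\delta_H+\delta_H)$ on $C$.
\end{definition}

In an adapted chart at $y\in\Cbar$, it takes the form
\begin{equation}\label{eq:local}
  E=e-\sum_{\lambda\in\Lambda}\bigl(\log|\lambda(w)|+c_\lambda\,|\lambda(w)|\bigr),
\end{equation}
where $e$ and $c_\lambda>0$ are smooth functions of $(t,w)$ on a whole neighbourhood of $y$.

For a function $u(t,w)$ and a vector $\xi\in\CC^N$, write $\Levi_\xi u$ for the Laplacian at $\zeta=0$ of the function $\zeta\mapsto u(t,w+\zeta\xi)$ of one complex variable. In terms of the real Hessian,
\begin{equation}\label{eq:Levi}
  \Levi_\xi u=\operatorname{Hess}u(\xi,\xi)+\operatorname{Hess}u(\mai\xi,\mai\xi).
\end{equation}

\begin{lemma}\label{lem:energy}
As $(t,w)\in C$ tends to $y$, the following hold.
\begin{enumerate}
\item The derivative of $E$ along any fixed $\xi\in L$ stays bounded.
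\item If $y\notin C$, then the norm of the gradient of $E$ with respect to $w$ tends to infinity.
\item There is a constant $\kappa$ such that, for all $\xi\in\CC^N$,
\[
  \Levi_\xi E\leq\kappa|\xi|^2-\sum_{\lambda\in\Lambda}c_\lambda\frac{|\lambda(\xi)|^2}{|\lambda(w)|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We read everything from \eqref{eq:local}. Part (1) holds because each $\lambda$ is constant along $\xi$. For (2), differentiate along the radial vector $w$. This turns $\log|\lambda|$ into $1$, while the derivatives of $e$ and $c_\lambda|\lambda|$ tend to $0$. So the derivative of $E$ along $w$ tends to $-\#\Lambda\neq0$, although $w\to0$. For (3), note that the function $\zeta\mapsto|\lambda(w+\zeta\xi)|$ has harmonic logarithm, gradient of norm $|\lambda(\xi)|$, and Laplacian $|\lambda(\xi)|^2/|\lambda(w)|$ at $\zeta=0$. By the product rule, all terms of $\Levi_\xi E$ other than the displayed sum are $O(|\xi|^2)$.
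\end{proof}

\subsection{Critical points}\label{sec:crit}

Fix a ball $B=\{|t|<\rho\}$ in $\RR^d$ and put $\beta(t)=-\log(\rho^2-|t|^2)$. Let $C_B$ and $F_B$ be the parts of $C$ and $F$ over $B$. The space
\[
  Y=\{(y,v)\in C_B\times V\mid v\text{ represents }A(y)\}
\]
is a covering of $C_B$. We identify $F_B$ with the subset $\{v=0\}$ of $Y$, which is a closed submanifold by Lemma~\ref{lem:AJ}. For $R\geq1$, define
\[
  h_R=E+\beta+R\,|v|^2\colon Y\to\RR.
\]
The closure of $C_B$ in $\Cbar$ is compact. Each summand of $E+\beta$ is bounded below on $C_B$, and at least one of them tends to $+\infty$ at every point of its frontier. Therefore $h_R$ is proper and bounded below.

By the \emph{index} of a critical point, degenerate or not, we mean the number of negative eigenvalues of the Hessian. The following is the key step of the paper.

\begin{proposition}\label{pp:crit}
There is a constant $c$, independent of $R\geq1$, such that every critical point of $h_R$ with $h_R\geq c$ has index at least $N-2g+1$.
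\end{proposition}

\begin{proof}
If not, there are critical points $(y_\nu,v_\nu)$ of functions $h_{R_\nu}$, of index at most $N-2g$, whose critical values tend to infinity. After passing to a subsequence, $y_\nu$ converges to some $y=(t_0;z)$ in $\Cbar$. We work in an adapted chart at $y$ and treat the two alternatives of Lemma~\ref{lem:AJ} in turn.

\smallskip\noindent
\emph{Case 1: $D_y(L)=V$.} At $y_\nu$ we have the critical point equation
\begin{equation}\label{eq:crit}
  dE+d\beta=-2\,\langle R_\nu v_\nu,\,dA\rangle.
\end{equation}
Choose $\xi_1,\dots,\xi_{2g}\in L$ whose images under $D_y$ form a real basis of $V$, and evaluate \eqref{eq:crit} on them. Since $\beta$ depends only on $t$, Lemma~\ref{lem:energy}(1) shows that each $\langle R_\nu v_\nu,D_{y_\nu}\xi_j\rangle$ is bounded. The vectors $D_{y_\nu}\xi_j$ converge to a basis, so $R_\nu v_\nu$ is bounded.

As $A$ is smooth on $\Cbar$, both sides of \eqref{eq:crit} are then bounded. By Lemma~\ref{lem:energy}(2), this forces $y\in C$. Now $dE$ is bounded, hence so is $d\beta$, which forces $t_0\in B$. But then the critical values $(E+\beta)(y_\nu)+|R_\nu v_\nu|^2/R_\nu$ are bounded, a contradiction.

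\smallskip\noindent
\emph{Case 2: $\dim_\CC(L\cap\ker D_y)\leq g-1$.} Let $W$ be a complex complement to $L\cap\ker D_y$ in $\CC^N$, and put $W_\nu=W\cap\ker D_{y_\nu}$. Then
\[
  \dim_\CC W_\nu\geq N-(g-1)-g=N-2g+1.
\]
The quadratic form $|D_y\xi|^2+\sum_\lambda|\lambda(\xi)|^2$ is positive definite on $W$. Since $D_{y_\nu}\to D_y$, there is an $\epsilon>0$ such that $\sum_\lambda|\lambda(\xi)|^2\geq\epsilon|\xi|^2$ on $W_\nu$, for all large $\nu$. Each $\lambda(w)$ tends to $0$ along the sequence. So, once $\nu$ is large, Lemma~\ref{lem:energy}(3) gives $\Levi_\xi E<0$ at $y_\nu$ for every non-zero $\xi\in W_\nu$.

For fixed $t$, the real coordinates of $v$ are real parts of holomorphic functions of $w$. Hence, for $\xi\in W_\nu$,
\[
  \Levi_\xi|v|^2=2|D_{y_\nu}\xi|^2+2|D_{y_\nu}(\mai\xi)|^2=0.
\]
Also $\Levi_\xi\beta=0$, and so $\Levi_\xi h_{R_\nu}<0$ for every non-zero $\xi\in W_\nu$. By \eqref{eq:Levi}, a real subspace $U\subset W_\nu$ on which the Hessian of $h_{R_\nu}$ is non-negative satisfies $U\cap\mai U=0$, so it has at most half the real dimension of $W_\nu$. Thus the index is at least $\dim_\CC W_\nu\geq N-2g+1$, again a contradiction.
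\end{proof}

\subsection{Homotopy groups}

\begin{theorem}\label{thm:Lef}
For any base point, the map $\pi_kF\to\pi_kC$ is injective if $1\leq k\leq N-2g-1$.
\end{theorem}

\begin{proof}
Suppose that a $k$-sphere in $F$ bounds a $(k+1)$-disc in $C$. Choose $B$ so large that the disc lies in $C_B$. The sphere is connected, so we can lift the disc to $Y$ with its boundary in $F_B=\{v=0\}$. Take $c$ as in Proposition~\ref{pp:crit}, and increase it until $E+\beta<c$ on the sphere.

Let $O$ be an open tubular neighbourhood of $F_B$ in $Y$. The compact sets $\{h_R\leq c+3\}$ decrease as $R$ grows, and their intersection lies in $F_B$. So we may fix $R$ with $\{h_R\leq c+3\}\subset O$.

Having no critical point of index at most $N-2g$ on the closed set $\{h_R\geq c\}$ is an open condition on a function, in the strong $C^2$ topology. By density of Morse functions \cite[Ch.~6, Thm~1.2]{Hi}, some Morse function $h$ with $|h-h_R|<1$ satisfies it. This $h$ is also proper and bounded below. Choose a regular value $c'\in(c+1,c+2)$ and let $Y_0=\{h\leq c'\}$. Then $Y_0$ contains the sphere and is contained in $O$. Every critical point of $h$ outside $Y_0$ has index at least $N-2g+1\geq k+2$.

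Up to homotopy, $Y$ is therefore obtained from $Y_0$ by attaching cells of dimension at least $k+2$ \cite[\S3]{Mi}. So the disc can be deformed into $Y_0$, keeping its boundary fixed. Applying the retraction $O\to F_B$, we see that the sphere bounds a disc in $F$.
\end{proof}

\section{Framed quadratic differentials}\label{sec:FQuad}

\subsection{Decorated marked surfaces}

We use the terminology of \cite{BS,Q1,KQ}. A \emph{marked surface} $\surf$ is a compact connected oriented surface of genus $g\geq0$ with $b\geq1$ boundary components, the $a$-th of which carries $m_a\geq1$ marked points. There are no punctures. We put $m=\sum m_a$ and, as in \cite{KQ}, assume that $m\geq4$ if $\surf$ is a disc. Every triangulation of $\surf$ has $N=4g-4+2b+m\geq2$ triangles. Choosing a set $\Tri$ of $N$ interior points, called decorations, gives the \emph{decorated marked surface} $\surfo$.

Let $\Quad(\surf)$ be the moduli orbifold of pairs $(X,\phi)$, where $X$ is a compact Riemann surface of genus $g$ and $\phi$ is a quadratic differential on $X$ with simple zeros and with $b$ poles, of orders $m_a+2$. Horizontal trajectories approach such a pole along $m_a$ equally spaced tangent directions. These directions make the real oriented blow-up $X^\phi$ of $X$ at the poles into a marked surface.

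\begin{definition}
A \emph{framing} of $(X,\phi)$ is an isotopy class of orientation preserving diffeomorphisms $\surf\to X^\phi$ that match the marked points and take $\Tri$ to the zeros of $\phi$. The moduli space of framed differentials is denoted by $\FQuad(\surfo)$. It is an orbifold covering of $\Quad(\surf)$, in general disconnected.
\end{definition}

\subsection{Forgetting the scale}

Collapse each boundary component of $\surf$ to a point $p_a$, to obtain a closed pointed surface $(\Sigma,P)$, and number the decorations $z_1,\dots,z_N$. Let
\[
  F_\Tri\subset\Teich(\Sigma,P\cup\Tri)
\]
be the locus where $\sum z_i-\sum(m_a+2)p_a$ is the divisor of a quadratic differential. If $g=0$, this is the whole space. If $g\geq1$, then $\Teich(\Sigma,P\cup\Tri)$ is the universal cover of the space $C$ of \S\ref{sec:conf} (see \cite{Be}), and $F_\Tri$ is the preimage of $F$. In both cases $F_\Tri$ is a manifold.

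\begin{lemma}\label{lem:scale}
The space $\FQuad(\surfo)$ is a manifold and the forgetful map $\FQuad(\surfo)\to F_\Tri$ is a fibration. Every component of a fibre is contractible, and the fibres are connected if $b=1$.
\end{lemma}

\begin{proof}
The differentials with a given divisor form a $\CC^*$-bundle over $F_\Tri$. Given a point of this bundle, any two framings that refine its Teichm\"uller marking differ by rotating each boundary component through a whole number of marked points. As $N\geq2$, the boundary Dehn twists generate a free abelian group of rank $b$ in the mapping class group of $\surfo$ \cite[Ch.~3]{FM}. So these framings form a $\ZZ^b$-torsor, and $\FQuad(\surfo)$ is a $\ZZ^b$-covering of the $\CC^*$-bundle.

Multiplying $\phi$ by $e^{\mai\theta}$ rotates the directions at $p_a$ through $\theta/m_a$. Hence the monodromy around a fibre $\CC^*$ is $\pm(1,\dots,1)\in\ZZ^b$. This element has infinite order, and is a generator if $b=1$.
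\end{proof}

\begin{theorem}\label{thm:FQuad}
Every component of $\FQuad(\surfo)$ is contractible if $g=0$, and is $(2g+2b+m-5)$-connected if $g\geq1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:scale}, $\pi_k\FQuad(\surfo)$ injects into $\pi_kF_\Tri$ for all $k\geq1$. If $g=0$, then $F_\Tri$ is a Teichm\"uller space and so is contractible. If $g\geq1$ and $1\leq k\leq N-2g-1=2g+2b+m-5$, then both maps in
\[
  \pi_kF_\Tri\to\pi_kF\to\pi_kC
\]
are injective, the first because it comes from a covering and the second by Theorem~\ref{thm:Lef}. The composite factors through $\pi_k\Teich(\Sigma,P\cup\Tri)$, which is trivial. Hence $\pi_kF_\Tri$ is trivial.
\end{proof}

\subsection{The once-marked torus}

For $g\geq1$, the number $2g+2b+m-5$ is positive unless $g=b=m=1$. We now show that this exception is real, by localising to a hyperplane arrangement as in \cite[\S3]{CHQY}. We need the following theorem of Zariski (see \cite[Ch.~4, \S3]{Di}). If a line in $\PP^2$ meets a reduced curve $Z$ in $\deg Z$ distinct points, then the fundamental group of the punctured line maps onto $\pi_1(\PP^2\smallsetminus Z)$.

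\begin{proposition}\label{pp:torus}
If $g=b=m=1$, then no component of $\FQuad(\surfo)$ is simply connected.
\end{proposition}

\begin{proof}
Here $N=3$. Taking the pole as the origin of each elliptic curve $X_t$, the equation of $F$ is $z_1+z_2+z_3=0$. Identify all the $X_t$ with $X=\CC/\ZZ[\mai]$, as real Lie groups. Then $(C,F)\cong\RR^2\times(C_0,F_0)$, where $C_0$ consists of the triples of distinct non-zero points of $X$, and $F_0$ of those with sum zero. Consider their linear models
\[
  M=\{z\in\CC^3\mid z_i\neq0,\ z_i\neq z_j\text{ for }i\neq j\},\qquad
  M_0=M\cap\{z_1+z_2+z_3=0\}.
\]

The projectivisation $\PP M$ is the complement of six lines in $\PP^2$. The line $z_1+z_2+z_3=0$ meets them in six distinct points, namely $(0:1:-1)$, $(1:1:-2)$ and their permutations. So $\pi_1\PP M_0$ is free of rank five and maps onto $\pi_1\PP M$.

However, $\pi_1\PP M$ is not free. Indeed, only the two lines $z_1=z_2$ and $z_3=0$ pass through $(1:1:0)$, so their meridians near this point commute. They generate a copy of $\ZZ^2$, as the winding numbers of $(z_1-z_2)/z_1$ and $z_3/z_1$ show. Thus $\pi_1\PP M_0\to\pi_1\PP M$ has a non-trivial kernel. Normalising by $z_1=1$, we obtain a loop $\gamma$ that is essential in $M_0$ but bounds a disc in $M$.

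Rescale the loop and the disc so that all $|z_i|<1/2$, and project them to $X^3$. The image $\bar\gamma$ of $\gamma$ lies in $F_0$ and bounds a disc in $C_0$. It does not bound a disc in $F_0$, since such a disc would lift to a disc in $M_0$ with boundary $\gamma$.

Now $F_0$ is the complement of a curve in $X^2$, so $F$ is connected and every component of $F_\Tri$ contains a lift of $\bar\gamma$. This lift is closed because $\bar\gamma$ is trivial in $C$, and it is essential because $\bar\gamma$ is essential in $F$. Finally, as $b=1$, the map $\FQuad(\surfo)\to F_\Tri$ is a weak homotopy equivalence by Lemma~\ref{lem:scale}.
\end{proof}

\section{Stability conditions}\label{sec:stab}

\subsection{Flips and tilts}

A triangulation $T$ of $\surf$ determines a quiver with potential \cite{LF}, with one vertex for each arc, one arrow for each angle between two arcs in a triangle, and one cubic term for each internal triangle. Let $\Gamma_T$ be its Ginzburg dg algebra. The 3-Calabi-Yau category $\D_{fd}(\Gamma_T)$ has a canonical heart $\h_T$, whose simples correspond to the arcs of $T$. We write $\Stap(\Gamma_T)$ for the component of the space of stability conditions \cite{B} containing those with heart $\h_T$, and $\Autp(\Gamma_T)$ for the group of its automorphisms induced by the reachable auto-equivalences of \cite{BS}.

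Let $\EG^\circ(\Gamma_T)$ be the oriented graph whose vertices are the hearts reachable from $\h_T$ by simple tilts, and whose edges are the simple forward tilts.

A \emph{triangulation of $\surfo$} is a triangulation of $\surf$ with one decoration in each triangle, up to isotopy relative to $\Tri$. The \emph{forward} (resp.\ \emph{backward}) \emph{flip} of an arc slides its two ends anticlockwise (resp.\ clockwise) along the sides of the surrounding quadrilateral to the next corners. Fix a triangulation $\T$ of $\surfo$ that lifts $T$. Let $\EG^\T(\surfo)$ be the oriented graph whose vertices are the triangulations reachable from $\T$ by flips, and whose edges are the forward flips.

\begin{theorem}[{Qiu \cite[Prop~3.2]{Q2}, based on \cite[Thm~1]{Q1}}]\label{thm:Qiu}
There is an isomorphism of oriented graphs $\iota\colon\EG^\T(\surfo)\to\EG^\circ(\Gamma_T)$ with $\iota(\T)=\h_T$. It sends any sequence of flips starting at $\T$ to the sequence of tilts at the corresponding simples.
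\end{theorem}

In particular, $\iota$ matches the arcs of each triangulation $\T'$ with the simples of $\iota(\T')$, since both index the outgoing edges. The result is phrased in \cite{Q2} for reachable silting objects. These correspond to reachable hearts by the standard duality between projectives and simples, under which mutation becomes simple tilting (see \cite{KY} and \cite[\S7]{K}).

\subsection{The Bridgeland--Smith correspondence}

If a differential in $\Quad(\surf)$ has no saddle trajectory, then one trajectory from each of its horizontal strips gives a triangulation with one zero in every triangle. Each strip also has a period in the upper half plane. A saddle-free point of $\FQuad(\surfo)$ is determined by its triangulation of $\surfo$ and by the periods attached to the arcs, and all such data occur \cite[Prop~4.9]{BS}. Let $\FQuad^\T(\surfo)$ be the component containing the points with triangulation $\T$.

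By \cite[Prop~5.8]{BS}, any path in $\Quad(\surf)$ with saddle-free ends is homotopic, relative to its ends, to a \emph{generic} path. This is one that is saddle-free except at finitely many walls, at each of which a single period crosses $\RR\smallsetminus\{0\}$. At a wall, the strip collapses onto a saddle trajectory and reopens along the other diagonal of its quadrilateral. The ends of its arc slide along the two sides that run beside the saddle trajectory. So the triangulation undergoes a forward or backward flip, according to the sign of the period.

\begin{theorem}[{Bridgeland--Smith \cite[Thm~1.3, \S\S10--11]{BS}}]\label{thm:BS}
There is an isomorphism of complex orbifolds $\Stap(\Gamma_T)/\Autp(\Gamma_T)\cong\Quad(\surf)$ with the following property. A generic path starting at a differential with triangulation $T$ lifts to a path of stability conditions starting with heart $\h_T$. Between walls, the central charges of the simples are the periods of the corresponding arcs. At a forward (resp.\ backward) flip, the heart is tilted forward (resp.\ backward) at the corresponding simple.
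\end{theorem}

Here orbifolds are taken to be effective, that is, generic automorphisms are divided out. This matters only for the disc with four marked points and the annulus with two (see \cite[\S11.6, \S12]{BS}).

The next statement appears as \cite[Thm~4.13]{KQ}. We deduce it directly from the two theorems above.

\begin{proposition}\label{pp:compare}
The manifolds $\FQuad^\T(\surfo)$ and $\Stap(\Gamma_T)$ are isomorphic.
\end{proposition}

\begin{proof}
Both are connected coverings of $\Quad(\surf)$. So they are the quotients of its universal cover $\mathcal{U}$ by subgroups $G_1$ and $G_2$ of the deck group $G$. We choose the quotient maps so that some saddle-free base point of $\mathcal{U}$ goes to a differential with triangulation $\T$, and to the corresponding stability condition with heart $\h_T$.

Let $x\in\mathcal{U}$ be any saddle-free point, and let $\T'$ be the triangulation of its image in $\FQuad^\T(\surfo)$. Join the base point to $x$ by a generic path. By Theorems~\ref{thm:Qiu} and~\ref{thm:BS}, the image of $x$ in $\Stap(\Gamma_T)$ has heart $\iota(\T')$, and the central charges of the simples are the periods of the corresponding arcs. Each image is determined by these data, and $\iota$ is a bijection. Hence two saddle-free points have the same image in one quotient if and only if they do in the other, that is, $G_1x=G_2x$. Choosing $x$ with trivial stabiliser in $G$, we get $G_1=G_2$.
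\end{proof}

\subsection{Simple connectedness}

It remains to put the pieces together.

\begin{theorem}\label{thm:main}
Let $\surf$ be an unpunctured marked surface with a triangulation $T$. Then $\Stap(\Gamma_T)$ is simply connected if and only if $\surf$ is not the torus with one boundary component and one marked point. The same holds for every component of $\FQuad(\surfo)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pp:compare}, it suffices to treat the components of $\FQuad(\surfo)$. If $(g,b,m)\neq(1,1,1)$, then either $g=0$ or $2g+2b+m-5\geq1$, so they are simply connected by Theorem~\ref{thm:FQuad}. The remaining case is Proposition~\ref{pp:torus}.
\end{proof}

Theorem~\ref{thm:FQuad} and Proposition~\ref{pp:compare} give the following at no extra cost.

\begin{corollary}\label{cor:higher}
If $g=0$, then $\Stap(\Gamma_T)$ is contractible. If $g\geq1$, then $\pi_k\Stap(\Gamma_T)$ is trivial for $1\leq k\leq2g+2b+m-5$. \qed
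\end{corollary}

\end{document}
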